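\documentclass{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{W^{1,p}_0(\Omega)}
\newcommand{\Cone}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\V}{{\bf V}(Q_T)}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\lo}{\underline{u}}
\newcommand{\up}{\overline{u}}

\begin{document}

\title[A singular parabolic equation: a short proof]{A singular parabolic
equation: a short proof of existence and stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for
\[
u_t-\Delta_pu=u^{-\delta}+f(x,u),\qquad u>0,
\]
in a smooth bounded domain, with $1<p<\infty$ and $f$ growing more slowly than
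$\lambda_1u^{p-1}$. Badra, Bal and Giacomoni proved that, in the sharp range
$0<\delta<2+\frac1{p-1}$, each initial datum in a suitable cone of $\W$ gives
rise to a unique weak solution, continuous with values in $\W$. They also
proved that it converges uniformly to the unique steady state $u_\infty$ when
$f(x,s)/s^{p-1}$ is nonincreasing in $s$. We give a short proof of these
results. One barrier serves for the whole range of $\delta$, and after
truncation at two of its multiples the equation is the gradient flow of a
differentiable semiconvex functional. Stabilization follows by comparison with
$m(t)u_\infty$, where $m$ solves a scalar differential equation. This replaces
both the theory of accretive operators and the D\'{\i}az--Sa\'a inequality. We
also obtain an exponential rate for the relative error, and convergence in $\W$
for every $p$.
\end{abstract}

\maketitle

\specialsection*{Introduction}
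This paper is concerned with the singular quasilinear problem
\begin{equation}\tag{{\rm P$_t$}}
\left\{
\begin{aligned}
&u_t-\Delta_pu=u^{-\delta}+f(x,u),\quad u>0\quad\text{in }Q_T=(0,T)\times\Omega,\\
&u=0\quad\text{on }(0,T)\times\partial\Omega,\qquad u(0)=u_0\quad\text{in }\Omega.
\end{aligned}
\right.
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain, $1<p<\infty$ and
$\delta,T>0$. Throughout, $f:\Omega\times[0,\infty)\to\R$ is a Carath\'eodory
function, $f(x,\cdot)$ is Lipschitz on each bounded interval with a constant
independent of $x$, and
\begin{equation}\label{growth}
-L\le f(x,s)\le \ell s^{p-1}+L\qquad\text{for some }L\geq0,\quad 0\le\ell<\lambda_1,
\end{equation}
where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta_p$ in $\Omega$.
Our purpose is to give a simple proof of the main results of
{\sc Badra-Bal-Giacomoni} \cite{BBG} on this problem. There, $f$ is assumed to
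be bounded below with $\lim_{s\to\infty}f(x,s)/s^{p-1}<\lambda_1$. The limit is
understood uniformly in $x$, so that \eqref{growth} holds, and \eqref{growth}
is the form in which the assumption is used in \cite{BBG}.

In order to cover the nonautonomous result of \cite{BBG} as well, we let
$({\rm S}_t)$ denote the same initial-boundary value problem for the equation
\begin{equation}\tag{{\rm S$_t$}}
u_t-\Delta_pu=u^{-\delta}+f(x,u)+h(t,x),\qquad h\in L^\infty(Q_T).
\end{equation}
The notion of solution is that of \cite{BBG}, with the integrability of the
singular term made explicit.

\begin{definition}
$\V$ is the space of all $u\in L^\infty(Q_T)\cap L^\infty(0,T;\W)$ with
$u_t\in L^2(Q_T)$. It is contained in $C([0,T];L^2(\Omega))$.
\end{definition}

\begin{definition}\label{weak}
A function $u\in\V$ is a \emph{weak solution} of $({\rm S}_t)$ if
\begin{itemize}
\item[1.] $u$ has a positive essential infimum on each compact subset of $Q_T$,
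and $u^{-\delta}\phi\in L^1(Q_T)$ for all $\phi\in\V$;
\item[2.] for all $\phi\in\V$,
\[
\int_{Q_T}\Big(u_t\phi+|\nabla u|^{p-2}\nabla u\cdot\nabla\phi
-\big(u^{-\delta}+f(x,u)+h\big)\phi\Big)\dd x\dd t=0;
\]
\item[3.] $u(0)=u_0$.
\end{itemize}
We call $u\in\V$ a \emph{subsolution} (\emph{supersolution}) if it satisfies 1
and the integral in 2 is $\le0$ ($\ge0$) whenever $\phi\ge0$.
\end{definition}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $(\cdot,\cdot)$ for the
scalar product of $L^2(\Omega)$, and $a\asymp b$ when $a/b$ lies between two
positive constants. Let $d(x)={\rm dist}(x,\partial\Omega)$, fix
$k>{\rm diam}\,\Omega$, and put
\[
\varrho(s)=\begin{cases}
s&\text{if }\delta<1,\\
s\log^{1/p}(k/s)&\text{if }\delta=1,\\
s^{p/(p-1+\delta)}&\text{if }\delta>1.
\end{cases}
\]
The cone of \cite{BBG} is
$\Cone=\{v\in L^\infty(\Omega):v\asymp\varrho(d)\text{ a.e. in }\Omega\}$.
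All the information we need about the singularity is contained in the following
stationary statement.

\begin{theorem}\label{barrier}
Let $0<\delta<2+\frac1{p-1}$ and $0\le\ell<\lambda_1$. There are
$w\in\W\cap\Cone$ and $c_1,c_2>0$ such that the distribution $-\Delta_pw$ is a
continuous function in $\Omega$ and
\begin{equation}\label{two}
\ell w^{p-1}+c_1w^{-\delta}\le-\Delta_pw\le c_2w^{-\delta}.
\end{equation}
Moreover,
\begin{equation}\label{dual}
\int_\Omega w^{-\delta}|\varphi|\dd x\le C\|\nabla\varphi\|_p
\qquad\text{for all }\varphi\in\W .
\end{equation}
\end{theorem}

The restriction on $\delta$ is sharp, here and in the two main theorems below.

\begin{theorem}\label{sharp}
Let $\delta\ge2+\frac1{p-1}$. Then $\W\cap\Cone$ is empty, and $({\rm S}_t)$
has no weak solution, whatever the initial datum.
\end{theorem}

To state the main existence result, we set $F(x,s)=\int_0^sf(x,r)\dd r$ and
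\[
{\mathcal E}(v)=\frac1p\int_\Omega|\nabla v|^p\dd x
-\frac1{1-\delta}\int_\Omega v^{1-\delta}\dd x-\int_\Omega F(x,v)\dd x,
\]
where $v^{1-\delta}/(1-\delta)$ stands for $\log v$ if $\delta=1$.

\begin{theorem}\label{exist}
Let $0<\delta<2+\frac1{p-1}$, $u_0\in\W\cap\Cone$, $T>0$ and
$h\in L^\infty(Q_T)$. Then $({\rm S}_t)$ has exactly one weak solution $u$.
There are $\lo,\up\in\Cone$ with $\lo\le u(t)\le\up$ for all $t\in[0,T]$.
Furthermore, $u\in C([0,T];\W)$ and, for all $t\in[0,T]$,
\begin{equation}\label{energy}
\int_0^t\|u_t\|_2^2\dd s+{\mathcal E}(u(t))
={\mathcal E}(u_0)+\int_0^t(h,u_t)\dd s .
\end{equation}
\end{theorem}

In particular, the solution of $({\rm P}_t)$ exists for all $t>0$. Its
behaviour for large $t$ is governed by the problem
\begin{equation}\tag{{\rm Q}}
-\Delta_pv=v^{-\delta}+f(x,v)\quad\text{in }\Omega,\qquad
v=0\quad\text{on }\partial\Omega,
\end{equation}
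where the equation is understood in the sense of distributions.

\begin{theorem}\label{stab}
Let $0<\delta<2+\frac1{p-1}$ and suppose that $s\mapsto f(x,s)/s^{p-1}$ is
nonincreasing on $(0,\infty)$ for a.e. $x$. Then $({\rm Q})$ has exactly one
solution $u_\infty$ in $\W\cap\Cone$, and $u_\infty\in C_0(\overline\Omega)$.
For every $u_0\in\W\cap\Cone$, the solution of $({\rm P}_t)$ satisfies
\begin{equation}\label{rate}
\Big\|\frac{u(t)}{u_\infty}-1\Big\|_\infty\le Ce^{-\nu t}\quad(t\ge0),
\qquad \nu=\frac{p-1+\delta}{\|u_\infty\|_\infty^{1+\delta}},
\end{equation}
and $u(t)\to u_\infty$ in $L^\infty(\Omega)$ and in $\W$ as $t\to\infty$.
\end{theorem}

\begin{remark}
In the numbering of the arXiv version of \cite{BBG}, Theorem~\ref{exist}
contains Theorems 0.7 and 0.10, and Theorem~\ref{stab} contains Theorems 0.6,
0.12 and 0.15. No rate in $L^\infty(\Omega)$ is given there, and convergence in
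$\W$ is obtained for $p=2$. We do not treat the complementary results of
\cite{BBG} on the resolvent problem, on semigroup estimates in
$L^\infty(\Omega)$, and on distributional solutions and fractional regularity
for $p=2$. None of them is needed here.
\end{remark}

Let us describe the earlier work. The semilinear stationary problem goes back
to {\sc Crandall-Rabinowitz-Tartar} \cite{CRT}, and the threshold $\delta=3$
for finite energy when $p=2$ is due to {\sc Lazer-McKenna} \cite{LM}. The proof
in \cite{BBG} begins by solving a singular resolvent problem. For $\delta<1$ it
uses the regularity theory of {\sc Giacomoni-Schindler-Tak\'a\v{c}} \cite{GST},
and for $\delta\geq1$ a regularization with separate barriers for $\delta=1$
and $\delta>1$. An Euler scheme is then run, first for $f=0$ and again for
general $f$. Problem $({\rm Q})$ is solved by a further construction, with
uniqueness coming from the D\'{\i}az--Sa\'a inequality. Finally, stabilization
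is derived from $m$-accretivity in $L^\infty(\Omega)$, nonlinear semigroup
theory and Dini's theorem. The same strategy was followed by
{\sc Giacomoni-Mukherjee-Sreenadh} \cite{GMS} for the fractional Laplacian and
by {\sc Giacomoni-Kumar-Sreenadh} \cite{GKS} for the $(p,q)$-Laplacian. Weaker
notions of solution, which allow every $\delta>0$, are studied in
{\sc Bougherara-Giacomoni} \cite{BG} and
{\sc Bougherara-Giacomoni-Tak\'a\v{c}} \cite{BGT}.

Our proof differs in three respects. First, every stationary barrier is a
multiple of the single function $w$. Second, we truncate before discretizing,
so that each time step is the minimization of a differentiable convex
functional. The limit is taken in one variational inequality, which yields the
equation, the energy identity and the existence of $u_\infty$. Third, one
comparison with $m(t)u_\infty$ gives both stabilization and the uniqueness of
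$u_\infty$. Apart from textbook functional analysis and Sobolev space theory,
we quote only the standard properties of the first eigenfunction, Hardy's
inequality (for Theorem~\ref{sharp}), and interior continuity of solutions of
$-\Delta_pv=b$ with $b$ locally bounded (for the continuity of $u_\infty$).

Each of these devices has a history. Barriers obtained by inserting the first
eigenfunction into the solution of an ordinary differential equation come from
\cite{CRT}. Truncation at sub- and supersolutions is classical, and is applied
in \cite{GST,BBG} to stationary problems with $\delta<1$. Our treatment of the
truncated flow is a direct version of the theory of convex gradient flows in
{\sc Brezis} \cite{Br}, and difference quotients also serve to prove the energy
identity in \cite{BBG}. Comparison with multiples of a steady state is familiar
from the concave operators of {\sc Krasnosel'skii} \cite{Kr} and from the work
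of {\sc Aronson-Peletier} \cite{AP} on the porous medium equation.

Theorems~\ref{barrier} and \ref{sharp} are proved in Section~\ref{s1},
Theorem~\ref{exist} in Section~\ref{s2}, and Theorem~\ref{stab} in
Section~\ref{s3}.

\section{Proof of Theorems \ref{barrier} and \ref{sharp}}\label{s1}

There is a function $\phi_1\in C^1(\overline\Omega)$, positive in $\Omega$ and
zero on $\partial\Omega$, which solves $-\Delta_p\phi_1=\lambda_1\phi_1^{p-1}$
and has strictly negative outer normal derivative (see {\sc Anane} \cite{An},
{\sc Lieberman} \cite{Li} and {\sc V\'azquez} \cite{Va}). Thus
$\phi_1\asymp d$, and for some $a>0$ we have $|\nabla\phi_1|\ge a$ wherever
$\phi_1\le a$. For $\delta>1$ we put
\begin{equation}\label{theta}
\gamma=\frac p{p-1+\delta},\qquad \theta=p(1-\gamma)=\gamma(\delta-1).
\end{equation}
Then $d^{-\theta}\in L^1(\Omega)$ if and only if $\theta<1$, that is, if and
only if $\delta<2+\frac1{p-1}$.

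We begin with Theorem~\ref{barrier}.

\begin{proof}
The function
\[
\beta(r)=\Big(1+\frac p{p-1}\int_r^\infty s^{-\delta}e^{-s}\dd s\Big)^{1/p},
\qquad r>0,
\]
decreases to $1$ as $r\to\infty$. Let $Y:[0,\infty)\to[0,\infty)$ be the
inverse of $r\mapsto\int_0^r\dd s/\beta(s)$. Then $Y(0)=0$ and $Y'=\beta(Y)$ on
$(0,\infty)$, so $Y$ is increasing and concave, and $Y'(s)\to1$ as
$s\to\infty$. Consequently
\begin{equation}\label{ode}
-\big((Y')^{p-1}\big)'=Y^{-\delta}e^{-Y},\qquad sY'(s)\le Y(s),\qquad
\lim_{s\to\infty}\frac{sY'(s)}{Y(s)}=1 .
\end{equation}
We set $\psi=A\phi_1$ and $w=Y(\psi)$, with $A>0$ to be chosen large.

As $r\to0$, we have $\beta(r)\asymp1$, $\log^{1/p}(1/r)$ or $r^{(1-\delta)/p}$,
according as $\delta<1$, $\delta=1$ or $\delta>1$. Since
\[
\frac r{2\beta(r/2)}\le Y^{-1}(r)\le\frac r{\beta(r)},
\]
we get $Y^{-1}(r)\asymp r/\beta(r)$, and therefore $Y(s)\asymp\varrho(s)$, near
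$0$. Hence $w\in\Cone$. By \eqref{ode},
$|\nabla w|\le w|\nabla\psi|/\psi\le C\varrho(d)/d$. The last function is in
$L^p(\Omega)$: this is clear if $\delta\le1$, and if $\delta>1$ its $p$th power
is a multiple of $d^{-\theta}$. As $w$ is continuous on $\overline\Omega$ and
vanishes on $\partial\Omega$, it belongs to $\W$.

Testing the equation of $\psi$ with $Y'(\psi)^{p-1}\varphi$, where
$\varphi\in C_c^\infty(\Omega)$, we find
\[
-\Delta_pw=b:=\lambda_1\big(\psi Y'(\psi)\big)^{p-1}
+w^{-\delta}e^{-w}|\nabla\psi|^p .
\]
Since $\psi Y'(\psi)\le w$, and $w$ and $\nabla\psi$ are bounded,
$b\le c_2w^{-\delta}$. For the lower bound, take $\ell'\in(\ell,\lambda_1)$. By
\eqref{ode} there is $s_0>0$, independent of $A$, such that
$\lambda_1(sY'(s))^{p-1}\ge\ell'Y(s)^{p-1}$ for $s\ge s_0$. Put $r_0=Y(s_0)$.
Where $\psi\ge s_0$ we have $w\ge r_0$ and
\[
w^\delta(b-\ell w^{p-1})\ge(\ell'-\ell)\,r_0^{p-1+\delta}>0.
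\]
Where $\psi<s_0$ we have $w<r_0$ and, if $A\ge s_0/a$, also
$|\nabla\psi|\ge Aa$. There
\[
w^\delta(b-\ell w^{p-1})\ge e^{-r_0}(Aa)^p-\ell\,r_0^{p-1+\delta},
\]
and the right side is a positive constant once $A$ is large. This proves
\eqref{two}.

Finally, for $\varphi\in C_c^\infty(\Omega)$ we test $-\Delta_pw=b$ with the
compactly supported Lipschitz function $|\varphi|$ and obtain
\[
c_1\int_\Omega w^{-\delta}|\varphi|\dd x\le\int_\Omega b\,|\varphi|\dd x
\le\|\nabla w\|_p^{p-1}\|\nabla\varphi\|_p .
\]
Density and Fatou's lemma give \eqref{dual}.
\end{proof}

\begin{remark}\label{test}
Taking $\varphi=w$ in \eqref{dual} shows that $w^{1-\delta}\in L^1(\Omega)$.
Also, if $v\in\W$ and the distribution $-\Delta_pv$ is a function dominated by
$Cw^{-\delta}$, then by \eqref{dual} and density this relation may be tested
with every $\varphi\in\W$. This applies to $w$ and to any solution of
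$({\rm Q})$ in $\W\cap\Cone$.
\end{remark}

We turn to Theorem~\ref{sharp}.

\begin{proof}
Now $d^{-\theta}\notin L^1(\Omega)$, whereas Hardy's inequality
$\|v/d\|_p\le C\|\nabla v\|_p$ (see \cite{OK}) shows that
$(v/d)^p\in L^1(\Omega)$ for $v\in\W$. If $v\in\Cone$, then
$(v/d)^p\asymp d^{-\theta}$, so $v\notin\W$. Next, by distinguishing the cases
$v\ge d^\gamma$ and $v<d^\gamma$, we see from \eqref{theta} that every positive
$v$ satisfies
\[
d^{-\theta}\le(v/d)^p+v^{1-\delta}.
\]
Thus no positive $v\in\W$ has $v^{1-\delta}\in L^1(\Omega)$. But for a weak
solution $u$, the choice $\phi=u$ in Definition~\ref{weak} shows that $u(t)$
would be such a function for a.e. $t$.
\end{proof}

\section{Proof of Theorem \ref{exist}}\label{s2}

Uniqueness follows from the usual comparison principle.

\begin{lemma}\label{comp}
If $u$ is a subsolution and $v$ a supersolution of $({\rm S}_t)$ with
$u(0)\le v(0)$, then $u(t)\le v(t)$ for all $t\in[0,T]$.
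\end{lemma}

\begin{proof}
Let $\Lambda$ be a Lipschitz constant of $f(x,\cdot)$ on an interval containing
the values of $u$ and $v$. Put $z=(u-v)^+$, take $\mu>2\Lambda$, and test both
inequalities with $e^{-\mu t}z\in\V$. Since $-\Delta_p$ is monotone,
$s^{-\delta}$ is decreasing and $z(0)=0$, subtraction gives
\[
\frac\mu2\int_{Q_T}e^{-\mu t}z^2\dd x\dd t
\le\int_{Q_T}e^{-\mu t}zz_t\dd x\dd t
\le\Lambda\int_{Q_T}e^{-\mu t}z^2\dd x\dd t .
\]
Hence $z=0$.
\end{proof}

We extend $h$ by zero to $Q_\infty=(0,\infty)\times\Omega$ and construct the
solution for all $t\ge0$. Let $L'=L+\|h\|_{L^\infty(Q_T)}$, $\lo=\eta w$ and
$\up=Mw$. We choose $\eta>0$ so small and $M$ so large that
$\lo\le u_0\le\up$ and
\[
c_2\eta^{p-1}\le\eta^{-\delta}-L'\|w\|_\infty^\delta,\qquad
c_1M^{p-1}\ge M^{-\delta}+L'\|w\|_\infty^\delta .
\]
By \eqref{two} and the homogeneity of $\Delta_p$,
\begin{equation}\label{subsup}
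-\Delta_p\lo\le\lo^{-\delta}-L',\qquad
-\Delta_p\up\ge\up^{-\delta}+\ell\,\up^{p-1}+L'.
\end{equation}
Next we truncate the nonlinearity. For $s\in\R$ let
\[
g(x,s)=\bar s^{-\delta}+f(x,\bar s),\qquad
\bar s=\min\{\max\{s,\lo(x)\},\up(x)\},
\]
and let $\omega>0$ be a Lipschitz constant of $f(x,\cdot)$ on
$[0,\|\up\|_\infty]$. Then
\begin{equation}\label{g}
|g(x,s)|\le Cw(x)^{-\delta},\qquad
s\mapsto\omega s-g(x,s)\ \text{ is nondecreasing}.
\end{equation}
On the separable reflexive space $X=\W\cap L^2(\Omega)$ we define
\[
E(v)=\frac1p\|\nabla v\|_p^p-\int_\Omega G(x,v)\dd x,\qquad
G(x,s)=\int_0^sg(x,r)\dd r,
\]
and we put
\[
\K=\{v\in X:\lo\le v\le\up\},\qquad \K_R=\{v\in\K:\|\nabla v\|_p\le R\}.
\]
For $v\in\K$ we have $g(x,v)=v^{-\delta}+f(x,v)$. The energy ${\mathcal E}$ is
finite on $\K$, because $w^{1-\delta}$ and $\log w$ are integrable, and
$E-{\mathcal E}$ is constant on $\K$.

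\begin{lemma}\label{E}
\begin{itemize}
\item[(i)] $E$ is continuous and G\^ateaux differentiable on $X$, the
functional $E+\frac\omega2\|\cdot\|_2^2$ is convex, and
$E(v)\ge\frac1p\|\nabla v\|_p^p-C\|\nabla v\|_p$.
\item[(ii)] Let $z\in X$ and $\xi\in L^2(\Omega)$. The equation
$\xi-\Delta_pz=g(x,z)$ holds with test functions in $X$ if and only if
\begin{equation}\label{vi}
E(z)\le E(v)+(\xi,v-z)+\frac\omega2\|v-z\|_2^2\qquad\text{for all }v\in X.
\end{equation}
\item[(iii)] $\K_R$ is a compact convex subset of $L^2(\Omega)$. If
$v_n\in\K_R$ and $v_n\to v$ in $L^2(\Omega)$, then $E(v)\le\liminf E(v_n)$. If
in addition $E(v_n)\to E(v)$, then $v_n\to v$ in $\W$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{g} and \eqref{dual}, $v\mapsto\int_\Omega G(x,v)\dd x$ is
Lipschitz on $\W$, and it vanishes at $0$. By dominated convergence, its
derivative in the direction $\varphi$ is $\int_\Omega g(x,v)\varphi\dd x$.
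Convexity follows from the second part of \eqref{g}.

(ii) The equation says that $E'(z)=-\xi$. If it holds, \eqref{vi} is the
tangent inequality at $z$ for the convex functional
$E+\frac\omega2\|\cdot\|_2^2$. For the converse, take
$v=z\pm\varepsilon\varphi$ in \eqref{vi}, divide by $\varepsilon$ and let
$\varepsilon\to0$.

(iii) Compactness follows from Rellich's theorem and the bound $0\le v\le\up$.
Since $|G(x,v_n)|\le Cw^{1-\delta}\in L^1(\Omega)$, we have
$\int_\Omega G(x,v_n)\dd x\to\int_\Omega G(x,v)\dd x$. Moreover
$\nabla v_n\rightharpoonup\nabla v$ in $L^p$. The two assertions now follow
from the weak lower semicontinuity and the uniform convexity of the $L^p$ norm.
\end{proof}

We can now prove the existence part of Theorem~\ref{exist}.

\begin{proof}
\emph{Step 1: the scheme.} Let $0<\tau<1/\omega$, and let $h^n$ be the mean of
$h$ over $I_n=((n-1)\tau,n\tau]$. Starting from $u^0=u_0$, let $u^n$ minimize
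over $X$ the convex, continuous and coercive functional
\[
v\mapsto E(v)+\frac1{2\tau}\|v-u^{n-1}\|_2^2-(h^n,v).
\]
Its Euler--Lagrange equation is
\begin{equation}\label{scheme}
\xi^n-\Delta_pu^n=g(x,u^n),\qquad \xi^n=\frac{u^n-u^{n-1}}\tau-h^n .
\end{equation}
Suppose that $u^{n-1}\in\K$. On the set $\{u^n>\up\}$ we have $u^n>u^{n-1}$, so
that, by \eqref{growth} and \eqref{subsup},
\[
g(x,u^n)-\xi^n\le\up^{-\delta}+f(x,\up)+h^n\le-\Delta_p\up .
\]
Testing with $(u^n-\up)^+\in X$ (see Remark~\ref{test}) gives
\[
\int_{\{u^n>\up\}}\big(|\nabla u^n|^{p-2}\nabla u^n-|\nabla\up|^{p-2}\nabla\up\big)
\cdot\nabla(u^n-\up)\dd x\le0,
\]
whence $u^n\le\up$. Likewise
$g(x,u^n)-\xi^n\ge\lo^{-\delta}-L'\ge-\Delta_p\lo$ on $\{u^n<\lo\}$, and
testing with $(\lo-u^n)^+$ gives $u^n\ge\lo$. Thus $u^n\in\K$ for all $n$.

Comparing the minimizer with $u^{n-1}$ and using Young's inequality, we get
\[
E(u^n)+\frac1{4\tau}\|u^n-u^{n-1}\|_2^2\le E(u^{n-1})+\tau\|h^n\|_2^2 .
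\]
Since $\sum_n\tau\|h^n\|_2^2\le\|h\|_{L^2(Q_T)}^2$, summation and
Lemma~\ref{E}(i) yield constants $R$ and $C$, independent of $\tau$, such that
\begin{equation}\label{bounds}
u^n\in\K_R\quad\text{for all }n,\qquad
\sum_{n\ge1}\frac1\tau\|u^n-u^{n-1}\|_2^2\le C .
\end{equation}

\emph{Step 2: the limit.} Let $u_\tau=u^n$ and $\xi_\tau=\xi^n$ on $I_n$, and
let $\tilde u_\tau$ be the piecewise affine function with
$\tilde u_\tau(n\tau)=u^n$. By \eqref{bounds}, $\tilde u_\tau$ takes its values
in the compact set $\K_R$, its time derivative is bounded in $L^2(Q_\infty)$,
and $\|u_\tau(t)-\tilde u_\tau(t)\|_2\le C\sqrt\tau$. By Ascoli's theorem,
along a sequence $\tau\to0$, both $u_\tau$ and $\tilde u_\tau$ converge in
$L^2(\Omega)$, locally uniformly in $t$, to a continuous function
$u:[0,\infty)\to\K_R$. We have $u(0)=u_0$, $u_t\in L^2(Q_\infty)$ and
\[
\xi_\tau\rightharpoonup\xi:=u_t-h\quad\text{in }L^2(Q_\infty).
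\]
By Lemma~\ref{E}, the function $e(t)=E(u(t))$ is bounded and lower
semicontinuous.

By \eqref{scheme}, the pair $(u_\tau(t),\xi_\tau(t))$ satisfies \eqref{vi}. Fix
$v\in X$, integrate this inequality over an arbitrary bounded time interval and
let $\tau\to0$. On the left we use Lemma~\ref{E}(iii) and Fatou's lemma, and on
the right the weak convergence of $\xi_\tau$ and the strong convergence of
$u_\tau$. Letting $v$ range over a countable dense subset of $X$, we conclude
that for a.e. $t>0$
\begin{equation}\label{evi}
e(t)\le E(v)+(\xi(t),v-u(t))+\frac\omega2\|v-u(t)\|_2^2
\qquad\text{for all }v\in X .
\end{equation}
Since $u(t)\in\K$, Lemma~\ref{E}(ii) shows that
$u_t-\Delta_pu=u^{-\delta}+f(x,u)+h$ at a.e. time, with test functions in $X$.
Given $\phi\in\V$, we test with $\phi(t)$ and integrate in $t$, which
\eqref{dual} allows. Thus $u$ is a weak solution, and $\lo\le u(t)\le\up$ for
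all $t$.

\emph{Step 3: energy identity and continuity.} For $\sigma>0$ write
$D_\sigma y(t)=(y(t+\sigma)-y(t))/\sigma$. We use \eqref{evi} at time $t$ with
$v=u(t+\sigma)$, and at time $t+\sigma$ with $v=u(t)$. For a.e. $t$ this gives
\[
-(\xi,D_\sigma u)-\frac{\omega\sigma}2\|D_\sigma u\|_2^2\le D_\sigma e
\le-(\xi(\cdot+\sigma),D_\sigma u)+\frac{\omega\sigma}2\|D_\sigma u\|_2^2 .
\]
As $\sigma\to0$, we have $D_\sigma u\to u_t$ and $\xi(\cdot+\sigma)\to\xi$ in
$L^2(Q_\infty)$, so $D_\sigma e\to-(\xi,u_t)$ in $L^1(0,\infty)$. In terms of
the means $e_\sigma(t)=\frac1\sigma\int_t^{t+\sigma}e(s)\dd s$, this implies
\[
e_\sigma(t)-e_\sigma(0)=\int_0^tD_\sigma e\dd s\longrightarrow
-\int_0^t(\xi,u_t)\dd s .
\]
We claim that $e_\sigma(t)\to e(t)$ for \emph{every} $t\ge0$. Lower
semicontinuity gives $\liminf e_\sigma(t)\ge e(t)$. For the opposite
inequality, average \eqref{evi} over the times $s\in(t,t+\sigma)$ with
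$v=u(t)$. Since $\|u(s)-u(t)\|_2\le C\sqrt\sigma$, the Cauchy--Schwarz
inequality yields
\[
e_\sigma(t)\le e(t)+C\Big(\int_t^{t+\sigma}\|\xi\|_2^2\dd s\Big)^{1/2}+C\sigma ,
\]
and the claim follows. Therefore
\begin{equation}\label{e}
e(t)=e(0)-\int_0^t(u_t-h,u_t)\dd s\qquad\text{for all }t\ge0 .
\end{equation}
This is \eqref{energy}, because $E-{\mathcal E}$ is constant on $\K$. In
particular $e$ is continuous, and Lemma~\ref{E}(iii) shows that
$u\in C([0,\infty);\W)$.
\end{proof}

\section{Proof of Theorem \ref{stab}}\label{s3}

We take $h=0$, fix $u_0\in\W\cap\Cone$ and keep the notation of
Section~\ref{s2}.

\begin{proof}
\emph{Step 1: a steady state.} By \eqref{e}, $e(t)$ decreases to a finite limit
$e_\infty$. Since $\xi=u_t\in L^2(Q_\infty)$, there are times $t_n\to\infty$ at
which \eqref{evi} holds and $\|\xi(t_n)\|_2\to0$. By compactness, we may assume
that $u(t_n)$ converges in $L^2(\Omega)$ to some $u_\infty\in\K_R$. Then
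Lemma~\ref{E}(iii) and \eqref{evi} give
\[
E(u_\infty)\le e_\infty\le E(v)+\frac\omega2\|v-u_\infty\|_2^2
\qquad\text{for all }v\in X .
\]
The choice $v=u_\infty$ shows that $e_\infty=E(u_\infty)$, and by
Lemma~\ref{E}(ii) the function $u_\infty\in\W\cap\Cone$ solves $({\rm Q})$. A
bounded weak solution of $-\Delta_pv=b$ with $b\in L^\infty_{\rm loc}(\Omega)$
is continuous in $\Omega$ (see {\sc DiBenedetto} \cite{Di} and
{\sc Tolksdorf} \cite{To}). As $0<u_\infty\le\up$, it follows that
$u_\infty\in C_0(\overline\Omega)$.

\emph{Step 2: moving barriers.} Put $\kappa=\|u_\infty\|_\infty^{-1-\delta}$,
so that $u_\infty^{-\delta}\ge\kappa u_\infty$, and consider
\begin{equation}\label{m}
m'=\kappa\,(m^{-\delta}-m^{p-1}),\qquad m(0)>0 .
\end{equation}
The right side has the sign of $1-m$. Hence $m$ exists for all $t\geq0$, stays
on one side of $1$, and tends monotonically to $1$. If $m(0)\ne1$, then
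$(\log|m-1|)'=-\nu+O(|m-1|)$ with $\nu=(p-1+\delta)\kappa$. This shows first
that $m-1$ is integrable on $(0,\infty)$, and then that
\begin{equation}\label{decay}
|m(t)-1|\le Ce^{-\nu t}.
\end{equation}
Let $U(t,x)=m(t)u_\infty(x)$. By $({\rm Q})$ and \eqref{m},
\begin{align*}
U_t-\Delta_pU-U^{-\delta}-f(x,U)
={}&(m^{p-1}-m^{-\delta})\,(u_\infty^{-\delta}-\kappa u_\infty)\\
&+\big(m^{p-1}f(x,u_\infty)-f(x,mu_\infty)\big),
\end{align*}
and by Remark~\ref{test} this identity may be tested with any element of $\V$.
Both terms on the right are nonnegative if $m\ge1$ and nonpositive if $m\le1$;
for the second term, this is the monotonicity of $f(x,s)/s^{p-1}$. Thus $U$ is
a supersolution of $({\rm P}_t)$ if $m(0)\ge1$, and a subsolution if
$m(0)\le1$.

\emph{Step 3: conclusion.} Let $v$ be the solution of $({\rm P}_t)$ with an
arbitrary datum $v_0\in\W\cap\Cone$. Since $v_0\asymp u_\infty$, we can choose
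solutions $m_\pm$ of \eqref{m} with $m_-(0)<1<m_+(0)$ and
$m_-(0)u_\infty\le v_0\le m_+(0)u_\infty$. By Lemma~\ref{comp},
\[
m_-(t)\,u_\infty\le v(t)\le m_+(t)\,u_\infty\qquad\text{for all }t\ge0 .
\]
If $v_0$ solves $({\rm Q})$, then $v(t)=v_0$ for all $t$, and letting
$t\to\infty$ gives $v_0=u_\infty$. Hence $u_\infty$ is the only solution of
$({\rm Q})$ in $\W\cap\Cone$, and in particular it does not depend on $u_0$.
For $v_0=u_0$, the same inequalities and \eqref{decay} give \eqref{rate}, and
so $u(t)\to u_\infty$ in $L^\infty(\Omega)$. Finally
$E(u(t))\to E(u_\infty)$ by Step 1, and Lemma~\ref{E}(iii) yields the
convergence in $\W$.
\end{proof}

\end{document}
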